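# Evaluable Jones–Wenzl idempotents through the Casimir element

Claude

*Autonomous unpublished manuscript*

## Abstract

Let $p\ge 2$ and $q=e^{i\pi/p}$. Ibanez attaches an idempotent of the Temperley–Lieb algebra $\mathrm{TL}_n(q)$ to every regular two-row standard tableau. Her main theorem identifies its image in $\mathcal X^+(2)^{\otimes n}$ with a multiple of a simple or indecomposable projective module of the restricted quantum group $\overline U_q$. We give a short proof of this theorem, including the existence and primitivity of the idempotents and the action of the accompanying nilpotents. The idempotents are obtained by Lagrange interpolation in Casimir operators. The one apparent pole is double, and it cancels because $E^p$ and $F^p$ both vanish at $q$. The multiplicity $2^N$ in the original statement is false in general. We prove the theorem for all regular tableaux with the correct multiplicity, which is the index of the last critical line met.

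**Keywords.** Temperley–Lieb algebras, Jones–Wenzl idempotents, restricted quantum group, Casimir element, skein theory.

## Introduction

Three objects are compared in this paper:

- the sums of path idempotents of the Temperley–Lieb algebras that have no pole at the root of unity $q$;
- the direct summands of the tensor powers of the two-dimensional $\overline U_q$-module;
- the Casimir operators of these tensor powers, which control the first two.

### Presentation of the subject

For a formal parameter, $\mathrm{TL}_n$ has a complete family of orthogonal idempotents $p_t$ indexed by the standard tableaux with at most two rows [Wen88]. Most of them have a pole at $q$. Goodman and Wenzl [GW93] found sums of them that can be evaluated, in particular the central idempotents of the critical shapes, and deduced the structure of $\mathrm{TL}_n(q)$.

Ibanez [Iba15] singled out the regular tableaux, for which one or two path idempotents suffice. Théorème 1 of her thesis describes the $\overline U_q$-modules onto which they project. It is the basis of her extension of the Jones–Wenzl idempotents and of her skein computations. Her proof checks evaluability by induction, through the local configurations of a path. It then identifies the images by a second induction, using the tensor product rules of $\overline U_q$ and the structure theorem of [GW93].

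Other routes to such results are known. Blanchet, De Renzi and Murakami [BDM19] compute the first of these idempotents and their images explicitly at odd roots. Provencher and Saint-Aubin [PSA13] construct projectors on tensor space from divided powers. In the general theory of [MS21] and [STWZ21], integrality of the extended Jones–Wenzl idempotents is deduced from Temperley–Lieb decomposition numbers or from tilting characters. The restriction of a tilting module to $\overline U_q$ can then be read from Donkin's tensor product formula [Don98].

### Aim of this paper

We prove Ibanez's theorem directly. We import only the generic Schur–Weyl duality and the description of the simple and projective $\overline U_q$-modules that appear in the statement. We use no recursion for the idempotents, no tensor product rule at $q$, no divided powers or tilting theory, and nothing about the structure of $\mathrm{TL}_n(q)$.

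Several ingredients are borrowed. The evaluability statements go back to [GW93], as does the comparison of dimensions before and after evaluation. Grouping idempotents by the residues of commuting operators is Murphy's method [Mur83], put in general form by Mathas [Mat08]. The nilpotent part of the Casimir element is used in [FGST06] and, in diagrammatic form, in [RSA14]. The modules we find are those predicted by tilting theory. What we contribute is the proof, and chiefly the argument for Lemma 2.2, which we have not found in the literature.

### Structure and summary of the results

Fix $p\ge2$. (For $p=1$, neither the commutator relation of $\overline U_q$ nor the module $\mathcal X^+(2)$ is defined.) Let $t$ be a standard tableau of size $n\geq 1$ with at most two rows, and let $\lambda^{(i)}$ be the shape filled by $1,\dots,i$. We identify $t$ with the path
$$t=(t_0,\dots,t_n),\qquad t_i=\lambda^{(i)}_1-\lambda^{(i)}_2+1 .$$
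Thus $t_0=1$, all $t_i$ are positive, and $t_{i+1}=t_i\pm1$.

A time $i$ is *critical* if $p$ divides $t_i$. The tableau is *regular* if it takes different values at any two consecutive critical times. If the last critical time $k$ exists and $k<n$, the *conjugate* $t^*$ is obtained by replacing $t_i$ with $2t_k-t_i$ for $i>k$. In that case we put
$$p_{[t]}=p_t+p_{t^*},\qquad n_{[t]}=p_{[t]}\,h_k\,p_{[t]},$$
where $h_1,\dots,h_{n-1}$ are the generators of $\mathrm{TL}_n$. A bar denotes evaluation at $q$.

**Theorem 1.** *Let $t$ be a regular tableau of size $n$, and let $\mathrm{TL}_n(q)$ act on $\mathcal X^+(2)^{\otimes n}$.*

- **(R1a)** *If no time $i<n$ is critical, then $p_t$ is evaluable, and $\bar p_t$ projects onto a summand isomorphic to $\mathcal X^+(t_n)$.*
- **(R1b)** *If $t_n=lp$, then $p_t$ is evaluable, and $\bar p_t$ projects onto a summand isomorphic to $l\,\mathcal X^{\varepsilon}(p)$, where $\varepsilon=(-1)^{l-1}$.*
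- **(R2)** *Suppose the last critical time is $k<n$. Write $t_k=lp$, $j=|t_n-lp|$ and $\varepsilon=(-1)^{l-1}$. Then $p_{[t]}$ is evaluable, while $p_t$ and $p_{t^*}$ are not. The idempotent $\bar p_{[t]}$ projects onto a summand $M\cong l\,\mathcal P^{\varepsilon}(p-j)$. The element $\bar n_{[t]}$ is nonzero, has square zero, and induces an isomorphism from the head of $M$ onto its socle. Both are isomorphic to $l\,\mathcal X^\varepsilon(p-j)$.*

*These idempotents of $\mathrm{TL}_n(q)$ are primitive, and distinct ones are orthogonal.*

In each case the summand is unique, since it is the image of the idempotent. The statement differs from [Iba15, Théorème 1] at two points.

1. The multiplicity printed there is $2^N$, where $N$ counts the critical times with $t_i\ne p$. This cannot hold in general. For $p=2$ and the one-row tableau of size $5$, it gives an image of dimension $8$. But the generic projector has rank $6$, and evaluation preserves the rank of an idempotent. The printed value is right exactly when $N=l-1\le1$. This includes the one-row tableaux of size at most $3p-2$, which are the ones used for the modular representation in [Iba15].
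2. The nilpotent is described there as going from the submodule to the quotient. It goes from the quotient to the submodule.

Section 1 fixes notation. Section 2 constructs the idempotents, and Section 3 identifies their images, which completes the proof. Section 4 recovers the closure, twist and encircling formulas of [Iba15] as a by-product.

### Open questions and perspectives

Lemma 2.2 separates the critical lines by the numbers $l^2$, so it uses characteristic zero.

**Problem.** Can the argument be iterated to construct the positive characteristic idempotents of [MS21] and [STWZ21] without character formulas?

## 1. Reminders on quantum groups and Temperley–Lieb algebras

### 1.1. Scalars

Let $v$ be an indeterminate; it is $A^2$ in [Iba15]. Let $R\subset\mathbb C(v)$ be the local ring of rational functions with no pole at $q$. Its maximal ideal is generated by $\hbar=-v^p-1$. Put
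$$[a]=\frac{v^a-v^{-a}}{v-v^{-1}},\qquad c(a)=v^a+v^{-a}.$$
Then $[a]$ is a unit if and only if $p\nmid a$, and
$$\overline{c(a)}=\overline{c(b)}\iff a\equiv\pm b\pmod{2p}.\tag{1}$$
Since $v^p=-(1+\hbar)$, every integer $b$ satisfies
$$c(bp)\equiv(-1)^b\,(2+b^2\hbar^2)\pmod{\hbar^3}.\tag{2}$$

### 1.2. The quantum groups

The $\mathbb C(v)$-algebra $U_v$ has generators $E,F,K^{\pm1}$, with
$$KEK^{-1}=v^2E,\qquad KFK^{-1}=v^{-2}F,\qquad [E,F]=\frac{K-K^{-1}}{v-v^{-1}},$$
$$\Delta E=1\otimes E+E\otimes K,\qquad \Delta F=K^{-1}\otimes F+F\otimes1,\qquad\Delta K=K\otimes K.$$
Its *Casimir element* is the central element
$$C=(v-v^{-1})^2FE+vK+v^{-1}K^{-1}.$$
The Hopf algebra $\overline U_q$ and its Casimir element $\bar C$ are defined by the same formulas at $v=q$, with the further relations $E^p=F^p=0$ and $K^{2p}=1$. We use the following description of its modules ([Sut94], [FGST06]).

- The simple modules are the $\mathcal X^\alpha(s)$, for $\alpha=\pm1$ and $1\le s\le p$. The module $\mathcal X^\alpha(s)$ has dimension $s$. It is a quotient of any module generated by a nonzero vector that is killed by $E$ and has $K$-eigenvalue $\alpha q^{s-1}$.
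- The module $\mathcal X^\alpha(p)$ is projective.
- For $s<p$, the projective cover $\mathcal P^\alpha(s)$ has dimension $2p$, with head and socle $\mathcal X^\alpha(s)$. Its $K$-eigenspace for $\alpha q^{s-1}$ has a basis $(y,FEy)$. Here $y$ generates the module, while $FEy$ generates the socle and is killed by $E$.

As for any finite-dimensional Hopf algebra, the tensor product of a projective module with any module is projective.

The description has three immediate consequences, the last two for $s<p$.

- **(P1)** $\bar C$ acts on $\mathcal X^\alpha(s)$ by the scalar $\gamma=\alpha(q^s+q^{-s})$.
- **(P2)** On $\mathcal P^\alpha(s)$ we have $(\bar C-\gamma)y=(q-q^{-1})^2FEy$. So $\bar C-\gamma$ induces an isomorphism from the head onto the socle.
- **(P3)** In $\mathcal P^\alpha(s)$, a vector of $K$-eigenvalue $\alpha q^{s-1}$ killed by $E$ is a multiple of $FEy$. So it lies in the image of $F$.

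### 1.3. The action on tensor space

Let $V=Rx_0\oplus Rx_1$, graded by $\deg x_0=1$ and $\deg x_1=-1$. Let $K$ act by $v^m$ in degree $m$, and put $Ex_1=x_0$, $Fx_0=x_1$ and $Ex_0=Fx_1=0$. The lattice $V^{\otimes n}$ is stable under $E$, $F$ and $K^{\pm1}$. Its reduction modulo $\hbar$ is the $\overline U_q$-module $\bar V^{\otimes n}=\mathcal X^+(2)^{\otimes n}$.

The algebra $\mathrm{TL}_n(v)$ has the planar diagrams as a $\mathbb C(v)$-basis, with loop value $-[2]$. An element is *evaluable* if its coefficients lie in $R$. Diagrams act on $V^{\otimes n}$ by degree-preserving intertwiners, built from
$$\cup:1\mapsto v\,x_0\otimes x_1-x_1\otimes x_0,\qquad \cap:\ x_0\otimes x_1\mapsto-1,\quad x_1\otimes x_0\mapsto v^{-1},\quad x_a\otimes x_a\mapsto0 .$$
The generator $h_i$ acts as $\cup\circ\cap$ on the factors $i$ and $i+1$.

We recall the generic duality ([Jim86]; see also [CFS95], [Kas95]). Over $\mathbb C(v)$, the module $V^{\otimes n}$ is a direct sum of simple modules $W_a$, with $a\geq1$. The module $W_a$ has a basis in degrees $a-1,a-3,\dots,1-a$, and $C$ acts on it by $c(a)$. Moreover $W_a\otimes W_2\cong W_{a+1}\oplus W_{a-1}$, with $W_0=0$. The algebra $\mathrm{TL}_n(v)$ is the full commutant of $U_v$, and its minimal central idempotent $z_\lambda$ projects onto the isotypic component of type $W_{\lambda_1-\lambda_2+1}$.

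The *path idempotent* of $t$ is $p_t=z_{\lambda^{(1)}}\cdots z_{\lambda^{(n)}}$. The $p_t$ are orthogonal, their sum is $1$, and the image of $p_t$ is isomorphic to $W_{t_n}$. If $C_i$ denotes the action of $C$ on the first $i$ factors, then
$$C_i=\sum_t c(t_i)\,p_t .\tag{3}$$

The next lemma is a form of the faithfulness theorem of [GW93]. We include a standard leading-term proof.

**Lemma 1.1.** *An element of $\mathrm{TL}_n(v)$ that preserves the lattice $V^{\otimes n}$ is evaluable. In particular, each $C_i$ is evaluable.*

*Proof.* Index matrix entries by words of length $2n$ in $\{0,1\}$: write the output indices from left to right, then the complements of the input indices from right to left. The letters thus label the boundary points of a diagram in cyclic order.

The entry of a diagram $D$ is a power of $v$, up to sign, if every strand joins two different letters. It is zero otherwise. The lexicographically first word $w(D)$ with a nonzero entry has $0$ at the first end of each strand. It is the bracketing of $D$, so it determines $D$.

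Order the diagrams by their words. The square matrix of the entries of the diagrams $D$ at the words $w(D')$ is then triangular, with units on the diagonal. Hence the diagram coefficients of any element are $R$-linear combinations of its matrix entries. ∎

## 2. Evaluable idempotents

We first separate the eigenvalues of $C_i$ that remain distinct at $q$. We then separate the critical eigenvalues, which agree to first order, by dividing by $\hbar^2$.

### 2.1. Interpolation and critical lines

**Lemma 2.1.** *Let $x=\sum_t x_tp_t$ be evaluable, with all $x_t\in R$, and let $\xi\in\mathbb C$. The sum of the $p_t$ such that $\bar x_t=\xi$ is a polynomial in $x$ over $R$. In particular, it is evaluable.*

*Proof.* This sum equals
$$1-\prod_{t:\ \bar x_t=\xi}\Big(1-\prod_{u:\ \bar x_u\ne\xi}\frac{x-x_u}{x_t-x_u}\Big),$$
as one sees by multiplying by each path idempotent. All the denominators are units. ∎

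**Lemma 2.2.** *For every $l\ge1$, the sum of the $p_u$ such that $u_n=lp$ is evaluable.*

*Proof.* Let $\pi$ be the sum of the $p_u$ such that $u_n\equiv lp\pmod{2p}$. It is evaluable by (1), (3) and Lemma 2.1. So $L=\pi V^{\otimes n}$ is a graded direct summand of $V^{\otimes n}$, stable under $E$ and $F$.

Let $L_m$ be a nonzero homogeneous component, so that $m+1\equiv lp\pmod2$. In degree $m'$ we have $(v-v^{-1})^2FE=C_n-c(m'+1)$. Applying this $p$ times gives, on $L_m$,
$$(v-v^{-1})^{2p}F^pE^p=\prod_{i=0}^{p-1}\big(C_n-c(m+1+2i)\big).\tag{4}$$

Both $E^p$ and $F^p$ vanish modulo $\hbar$. So the left side of (4) is divisible by $\hbar^2$ in $\operatorname{End}_R(L_m)$.

On the right side, exactly one of the integers $m+1+2i$ is congruent to $lp$ modulo $2p$. Call it $bp$. By (1), all the eigenvalues of the other factors are units, so those factors are invertible on $L_m$. Therefore $C_n-c(bp)$ is divisible by $\hbar^2$ on $L_m$. By (2), so is $C_n-2(-1)^l$.

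This holds for every $m$, so Lemma 1.1 shows that
$$x=\hbar^{-2}\big(C_n-2(-1)^l\big)\,\pi$$
is evaluable. If $u_n=l'p$ with $l'\equiv l\pmod 2$, then by (2) the coefficient of $p_u$ in $x$ lies in $R$ and has value $(-1)^l\,l'^2$. The other coefficients are zero. Apply Lemma 2.1 with $\xi=(-1)^l\,l^2$. ∎

### 2.2. Regular tableaux

**Definition.** Given $t$ and $1\le i\le n$, let $\pi_i$ be the sum of the $p_u$ such that
$$u_i=t_i\ \text{ if $i$ is critical for $t$},\qquad u_i\equiv\pm t_i\pmod{2p}\ \text{ otherwise.}$$

For critical $i$, the idempotent $\pi_i$ is evaluable by Lemma 2.2 applied in $\mathrm{TL}_i(v)$. For the other $i$, it is a polynomial in $C_i$ over $R$ by Lemma 2.1.

**Proposition 2.3.** *If $t$ is regular, the evaluable idempotent $\pi_1\cdots\pi_n$ equals $p_t$ in cases (R1a) and (R1b), and $p_{[t]}$ in case (R2).*

*Proof.* Suppose $p_u$ occurs in the product. Then $u$ and $t$ have the same critical times and the same values at those times. Up to the first critical time, or to the end if there is none, both paths stay in $[1,p]$. So they coincide there.

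Consider a stretch from a critical time, with value $lp$, to the next critical time or to the end. Both paths stay in $[(l-1)p,(l+1)p]$, so the congruences give $|u_i-lp|=|t_i-lp|$. Neither path meets $lp$ in the interior of the stretch. Hence, on this stretch, $u$ is either $t$ or its mirror image in $lp$.

If the stretch ends at a critical time, then $u_i=t_i\neq lp$ at that time by regularity, which excludes the mirror image. So the only possibilities are $u=t$ and, in case (R2), $u=t^*$. These do satisfy all the conditions. ∎

### 2.3. The nilpotent elements

We need one entry of the seminormal form of [Wen88], and recall how to compute it.

**Lemma 2.4.** *We have $p_uh_kp_{u'}=0$ unless $u$ and $u'$ agree at all times other than $k$. Moreover,*
$$p_uh_kp_u=-\frac{[u_k]}{[u_{k-1}]}\,p_u\ \text{ if }u_{k+1}=u_{k-1},\qquad p_uh_k=0\ \text{ otherwise.}$$

*Proof.* The first claim holds because $h_k$ commutes with $C_i$ for $i\ne k$. The cup spans a trivial module, so $C_{k+1}h_k=C_{k-1}h_k$. This gives $p_uh_k=0$ when $u_{k+1}\ne u_{k-1}$.

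Otherwise $p_uh_kp_u=\kappa p_u$ for a scalar $\kappa$, which may be computed with $n=k+1$. Let $r=(u_0,\dots,u_k)$. By the previous paragraph, $p_uh_k=p_rh_k$. The partial trace of $(1\otimes K)h_1$ over the second factor is $-1$. Hence
$$\kappa\,[u_{k+1}]=\operatorname{tr}(Kp_uh_k)=\operatorname{tr}(Kp_rh_k)=-[u_k].\qquad ∎$$

**Proposition 2.5.** *In case (R2), let $u$ be the one of $t,t^*$ for which $u_{k+1}=u_{k-1}$, and write $u_n=lp+d$, so that $d=\pm j$. Then*
$$n_{[t]}=-\frac{[lp]}{[u_{k-1}]}\,p_u=-\frac{\big(C_n-c(lp-d)\big)\,p_{[t]}}{(v-v^{-1})^2\,[d]\,[u_{k-1}]},\tag{5}$$
*and both denominators are units of $R$.*

*Proof.* The paths $t$ and $t^*$ differ at time $k+1$, so Lemma 2.4 gives the first equality. The second follows from (3) and the identity $c(lp+d)-c(lp-d)=(v-v^{-1})^2[lp][d]$. Finally, $p$ divides neither $d$ nor $u_{k-1}=lp\pm1$. ∎

## 3. Projections on the representations of the restricted quantum group

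We now prove Theorem 1. Let $e=\pi_1\cdots\pi_n$ be the idempotent of Proposition 2.3, and let $M=\bar e\,\bar V^{\otimes n}$. It is a graded direct summand of the $\overline U_q$-module $\bar V^{\otimes n}$.

A direct summand of a finite free $R$-module is free. Therefore $M$ has the same dimension in each degree as the generic image of $e$. For the same reason,
$$\dim_{\mathbb C}\bar e\,\mathrm{TL}_n(q)\,\bar e=\dim_{\mathbb C(v)}e\,\mathrm{TL}_n(v)\,e.\tag{6}$$

**Case 1: (R1a).** Here $\dim M=t_n\le p$. A nonzero vector of top degree is killed by $E$ and has $K$-eigenvalue $q^{t_n-1}$. The submodule it generates has $\mathcal X^+(t_n)$ as a quotient. By dimension, $M\cong\mathcal X^+(t_n)$.

**Case 2: (R1b).** Here $\dim M=lp$, and $\bar C$ acts on $M$ by $2(-1)^l$. By (P1), every composition factor of $M$ is $\mathcal X^\varepsilon(p)$. This module is projective, so $M\cong l\,\mathcal X^\varepsilon(p)$.

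**Case 3: (R2).** The generic image of $e$ is $W_{lp+j}\oplus W_{lp-j}$. So $\dim M=2lp$, and the only eigenvalue of $\bar C$ on $M$ is $\gamma=(-1)^l(q^j+q^{-j})$.

Let $r=(t_0,\dots,t_k)$ and $S=\bar p_r\bar V^{\otimes k}$. By Case 2, $S\cong l\,\mathcal X^\varepsilon(p)$. The module $M$ is the image of $\bar\pi_{k+1}\cdots\bar\pi_n$ on the projective module $S\otimes\bar V^{\otimes(n-k)}$.

Each $\bar\pi_i$ with $i>k$ is a polynomial in the Casimir operator of $S\otimes\bar V^{\otimes(i-k)}$. It therefore respects the decomposition of $S$ into $l$ copies of $\mathcal X^\varepsilon(p)$, and acts in the same way on each of them. Thus $M\cong l\,M_0$, where $M_0$ is projective of dimension $2p$. By (P1), the only simple modules with Casimir eigenvalue $\gamma$ are $\mathcal X^\varepsilon(p-j)$ and $\mathcal X^{-\varepsilon}(j)$. Hence
$$M_0\cong\mathcal P^\varepsilon(p-j)\qquad\text{or}\qquad M_0\cong\mathcal P^{-\varepsilon}(j).$$

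A nonzero vector of $M$ of top degree $lp+j-1$ is killed by $E$ and does not lie in $FM$. Its $K$-eigenvalue is $-\varepsilon q^{j-1}$. By (P3), a sum of copies of $\mathcal P^{-\varepsilon}(j)$ contains no such vector. So $M\cong l\,\mathcal P^\varepsilon(p-j)$.

By (5), the element $\bar n_{[t]}$ acts on $M$ as a nonzero multiple of $\bar C-\gamma$. By (P2), it induces an isomorphism from the head onto the socle, and in particular $\bar n_{[t]}\ne0$. Equation (5) also gives $n_{[t]}^2\in[lp]\,R\,n_{[t]}$, so $\bar n_{[t]}^2=0$.

If $p_t$ or $p_{t^*}$ were evaluable, both would be, since their sum is. Then (5) would give $\bar n_{[t]}=0$. So neither is evaluable.

**Primitivity and orthogonality.** The right side of (6) is $1$ in Cases 1 and 2. It is $2$ in Case 3, because $t_n\ne t^*_n$. So $\bar e\,\mathrm{TL}_n(q)\,\bar e$ is either $\mathbb C\bar e$ or $\mathbb C\bar e\oplus\mathbb C\bar n_{[t]}$. Both algebras are local, so $\bar e$ is primitive. Distinct idempotents $e$ are sums over disjoint sets of paths, so they are orthogonal. This proves Theorem 1. ∎

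**Remark 3.1.** The power of $2$ printed in [Iba15] is the multiplicity of a coarser idempotent. Take the one-row tableau of size $lp-1$, and define $\pi_i$ by the congruence at all times, critical or not. The paths selected may then go straight up or straight down at each of the $l-1$ passages between critical lines. Each passage doubles the sum of their end values, so the image has dimension $2^{l-1}p$. Lemma 2.2 is the step that splits this idempotent further.

## 4. Actions on the skein space of the solid torus

Let $t(n)$ be the one-row tableau, and adjoin $A=v^{1/2}$, evaluated at $q^{1/2}$. We use three classical generic facts [Lic97, Chapters 13 and 14]. On an idempotent with image $W_a$:

- the positive twist $T$ acts by $(-1)^{a-1}A^{a^2-1}$;
- an encircling loop $B$ acts by $-c(a)$;
- closure in the solid torus gives $U_a(\alpha)$, where $\alpha$ is the core, $U_0=0$, $U_1=1$ and $U_{a+1}=\alpha U_a-U_{a-1}$.

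If $n\le p-1$ or $n\equiv-1\pmod p$, the evaluable Jones–Wenzl idempotent is $f_n=p_{t(n)}$, and these facts apply with $a=n+1$. Otherwise write $n+1=lp+j$, with $l\geq1$ and $1\le j\le p-1$, and put $f_n=p_{[t(n)]}$ and $f_n'=n_{[t(n)]}$.

**Corollary 4.1.** *The closures of $f_n$ and $f_n'$ are*
$$U_{lp+j}(\alpha)+U_{lp-j}(\alpha)\qquad\text{and}\qquad-\frac{[lp]}{[lp-1]}\,U_{lp-j}(\alpha).$$
*Put $\tau=(-1)^nq^{n(n+2)/2}$ and $\gamma=q^{n+1}+q^{-n-1}$. For every polynomial $Q$,*
$$\bar T\bar f_n=\tau\big(\bar f_n-j(q-q^{-1})\bar f_n'\big),\qquad \bar T\bar f'_n=\tau\bar f'_n,$$
$$Q(\bar B)\bar f_n=Q(-\gamma)\bar f_n+(q-q^{-1})^2\,\overline{[n+1]}\,Q'(-\gamma)\bar f_n',\qquad Q(\bar B)\bar f'_n=Q(-\gamma)\bar f'_n .$$

*Proof.* By (5), $f_n'=-\frac{[lp]}{[lp-1]}\,p_{t(n)^*}$, which gives the closures. If $Z$ acts on each $W_a$ by a scalar $\varphi(a)$, it also gives $Zf_n'=\varphi(lp-j)f_n'$ and
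$$Zf_n=\varphi(lp+j)\,f_n+\frac{[lp-1]}{[lp]}\big(\varphi(lp+j)-\varphi(lp-j)\big)f_n' .$$

For $Z=T$ we have $\varphi(lp-j)=v^{-2lpj}\varphi(lp+j)$, and $\frac{[lp-1]}{[lp]}(1-v^{-2lpj})$ evaluates to $-j(q-q^{-1})$.

For $Z=Q(B)$, the coefficient of $f_n'$ is $-(v-v^{-1})^2[lp-1][j]$ times the difference quotient of $Q$ at the points $-c(lp\pm j)$. It evaluates to $(q-q^{-1})^2\,\overline{[n+1]}\,Q'(-\gamma)$. ∎

These are the formulas of Théorèmes 3, 5 and 6 of [Iba15], with the sign in the twist formula as it appears in her Chapter IV.
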